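# Necklace Splitting in One Pass

Claude

*Autonomous unpublished manuscript*

## Abstract

A necklace with $n$ colours can always be divided fairly between two thieves using $n$ cuts. We ask how many cuts are needed when the necklace is read once, from left to right, by an algorithm with $S$ bits of memory. Let $m$ bound the number of beads of each colour. Alon and Graur showed that $O(n\log m)$ cuts can be found in polynomial time when the whole input is available. They also showed that, for fixed $n\ge 3$, an algorithm whose decisions are irrevocable needs $\Theta(m^{2/3})$ cuts.

We determine the trade-off between cuts and memory for every fixed $n\ge3$. For $(n\log m)^{C}\le S\le m$, where $C$ is an absolute constant:

1. every randomized one-pass algorithm needs $\Omega(n\log m/\log S)$ cuts, even if it is told the number of beads of each colour in advance;
2. a deterministic one-pass algorithm finds a fair splitting with $O(n^3\log m/\log S)$ cuts.

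## 1 Introduction

The necklace-splitting theorem of Goldberg and West [GW85] and Alon and West [AW86] states that an open necklace with beads of $n$ colours can be cut in $n$ places so that the pieces form two shares, each holding half of every colour. The known proofs are topological, and finding the cuts is PPA-complete [FG19]. It is therefore natural to allow extra cuts, and to ask how many a given kind of algorithm needs.

Alon and Graur [AG21] studied two kinds. A polynomial-time algorithm with access to the whole necklace can use $O(n\log m)$ cuts, where $m$ is the largest number of beads of one colour. Whether the factor $\log m$ can be removed is open. An *online* algorithm, which must cut and allocate each piece as it passes, needs $\Theta(m^{2/3})$ cuts for fixed $n\ge3$.

This paper concerns the *streaming* model. Here the algorithm also sees each bead only once, but it may postpone its decisions to the end, and the restriction is on what it can remember. Neither result above applies. The online lower bound relies on decisions being final. The offline algorithm repeatedly subdivides intervals that are selected using the entire input, and by then a streaming algorithm has forgotten their contents.

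### 1.1 Our Contribution

We find the number of cuts needed in one pass, up to a factor depending only on $n$. Section 3 gives the lower bound, which is unconditional.

**Informal Theorem 1.** *For $n\ge3$, a one-pass algorithm with $S$ bits of memory needs $\Omega(n\log m/\log S)$ cuts. This holds even with randomness, unlimited running time, and advance knowledge of the colour counts.*

The hard necklace is a random walk followed by padding. We show that a successful algorithm must essentially cut at one of a few points that it has remembered. Those points are chosen before the rest of the walk is seen, so each cut contributes only $O(\log S)$ bits of precision.

Section 4 gives an algorithm with the same dependence on $m$ and $S$.

**Informal Theorem 2.** *If $S\ge(n\log m)^C$, a deterministic one-pass algorithm finds a fair splitting with $O(n^3(1+\log m/\log S))$ cuts.*

At every scale, the algorithm remembers a few intervals whose colour counts generate those of all the others with small coefficients. When a cut falls inside a forgotten interval, we move it to the boundary and transfer the error to remembered intervals.

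For fixed $n\ge3$, polylogarithmic memory thus gives exactly $\Theta(\log m/\log\log m)$ cuts, and a bounded number of cuts is possible if and only if the memory is $m^{\Omega(1)}$.

*Remark.* Our two bounds differ by a factor $O(n^2)$. The lower bound concerns memory, and does not decide whether $O(n)$ cuts can be found in polynomial time with full access to the input.

### 1.2 Background, Related Work

Alon [Alo87] extended the necklace theorem to any number of thieves. Stromquist and Woodall [SW85] proved a continuous version for shares in an arbitrary ratio, which our algorithm uses. Alon, Elboim, Pach and Tardos [AEPT21] studied how few cuts suffice for a random necklace. Advani et al. [AADS25] maintain splittings of a stored necklace under updates. Brânzei and Nisan [BN19] studied communication in cake-cutting, where the input is divided by agent rather than by position. We know of no earlier bounds for necklace splitting in the streaming model.

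Three of our tools come from earlier work.

- Lemma 3.2 is the decomposition into dense sources of Göös et al. [GLMWZ16]. We use it as in the presampling method of Unruh [Unr07] and Coretti et al. [CDGS18].
- Lemma 4.2 is an online form of the barycentric spanners of Awerbuch and Kleinberg [AK08].
- Descending through the scales while keeping only $n$ intervals fractional is the method of Alon and Graur [AG21].

## 2 Preliminaries

Logarithms are to base 2. A *necklace* is a sequence of beads with colours in $[n]$, with at most $m\ge2$ beads of each colour.

**Definition 2.1.** A *splitting* labels each bead $+1$ or $-1$. A *cut* is a pair of adjacent beads with different labels. The splitting is *fair* if, for each colour, the labels of its beads sum to $-1$, $0$ or $1$.

**Definition 2.2.** A *one-pass algorithm with $S$ bits* is told $n$ and the number of beads of each colour. It then reads the beads in order, and between beads it is in one of $2^S$ states. The next state is an arbitrary function of the current state, the bead, its position, and a random string that is not charged to memory. The output is a function of the final state and the random string.

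We write $\operatorname{cuts}(n,m,S)$ for the least $c$ such that some such algorithm, on every necklace, outputs a fair splitting with at most $c$ cuts with probability at least $1/2$.

A necklace made of $n$ monochromatic blocks must be cut inside each block, so
$$\operatorname{cuts}(n,m,S)\ge n. \tag{1}$$

The upper bound uses the following two facts.

**Theorem 2.3 ([SW85]).** *For any $n$ finite non-atomic measures on an interval and any $\alpha\in[0,1]$, the interval can be cut at $2n$ or fewer points so that some union of the pieces carries an $\alpha$ fraction of every measure.*

**Lemma 2.4.** *Let $v_1,\dots,v_p\in\mathbb R^n$ and $x\in[-1,1]^p$. There is $x'\in[-1,1]^p$ with $\sum x'_jv_j=\sum x_jv_j$ such that the vectors $v_j$ with $|x'_j|<1$ are linearly independent. In particular, there are at most $n$ of them.*

*Proof.* Take a vertex of the polytope $\{y\in[-1,1]^p:\sum y_jv_j=\sum x_jv_j\}$. ∎

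## 3 Lower Bound

**Theorem 3.1 (Lower Bound).** *There is an absolute constant $\kappa>0$ such that, for all $n\ge3$, $m\ge2$ and $S\ge n\log m$,*
$$\operatorname{cuts}(n,m,S)\ \ge\ \kappa\, n\Bigl(1+\frac{\log m}{\log S}\Bigr).$$

We need two probabilistic lemmas, which are proved in Appendix A. For random variables $X_t$ and an index set $F$, write $X_F=(X_t)_{t\in F}$.

**Lemma 3.2.** *Let $X_1,\dots,X_N$ be random variables on a finite probability space, and let $s$ be a random variable taking at most $2^S$ values. Let $c\ge1$ and $0<\eta<1$. The space can be partitioned into a remainder of probability at most $\eta$ and cells. Each cell $C$ has a set $F\subseteq[N]$ with $|F|\le c\,(S+\log(1/\eta))$ such that:*

1. *$s$ is constant on $C$, and $X_F$ takes a constant value $z$ on $C$;*
2. *for every $G\subseteq[N]\setminus F$ and every $z'$,*
$$\Pr[X_G=z'\mid C]\le 2^{|G|/c}\,\Pr[X_G=z'\mid X_F=z].$$

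**Lemma 3.3.** *There is an absolute constant $C_0$ such that the following hold.*

1. *A sum of $N$ independent uniform signs takes any given value with probability at most $N^{-1/2}$.*
2. *Let $\xi_1,\dots,\xi_N$ be a uniformly random ordering of $N$ fixed signs, of which between $N/4$ and $3N/4$ are positive. Suppose $\sigma\in\{\pm1\}^N$ takes each sign at least $D$ times. Then $\sum\sigma_t\xi_t$ takes any given value with probability at most $C_0D^{-1/2}$.*

**Parameters.** Let $d=\lfloor(n-1)/2\rfloor$, so that $d\ge n/4$. For a large absolute integer constant $C_1\ge200$, set
$$D=C_1S^2,\qquad K=(24SD)^2 .$$
Let $r\ge0$ be the largest integer with $2K^{2r}\le m$, and let $c=\lfloor dr/8\rfloor$. Then $r\le S$ and $c\le S$. We will show that $c$ cuts do not suffice. By (1) we may assume $c\ge1$.

Put $T_i=K^{2(r-i+1)}$ for $1\le i\le r+1$, and $T=T_1+\dots+T_r\le m$.

**The necklace.** There are $2d$ *walk colours* $(a,+1)$ and $(a,-1)$, for $a\in[d]$. The other one or two colours are *markers*. Draw $\xi_1,\dots,\xi_T\in\{\pm1\}^d$ independently and uniformly. The necklace has two parts.

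- **The walk** has $T$ *steps*. Step $t$ consists of $d$ beads, of colours $(a,\xi_{t,a})$ for $a\in[d]$. The steps are grouped into consecutive *windows* of lengths $T_1,\dots,T_r$.
- **The padding** has $m$ *rounds*. If walk colour $\gamma$ occurs $v_\gamma$ times in the walk, put $\theta_\gamma=1-v_\gamma/m$. Round $u$ begins with one bead of each marker. It continues with one bead of each walk colour $\gamma$ for which $\lfloor u\theta_\gamma\rfloor>\lfloor(u-1)\theta_\gamma\rfloor$.

Every colour occurs exactly $m$ times, so the colour counts reveal nothing. The next lemma shows that the padding cannot correct an imbalance in the walk.

A *pattern* is a vector $\sigma\in\{\pm1\}^T$. It has a *change* at $t$ if $\sigma_t\ne\sigma_{t+1}$. The pattern of a splitting records the label of the first bead of each step.

**Lemma 3.4.** *The pattern $\sigma$ of a fair splitting with at most $c$ cuts has at most $c$ changes, and*
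$$\Bigl\|\sum_{t}\sigma_t\xi_t\Bigr\|_\infty\le 12c. \tag{2}$$

*Proof.* The first claim is clear. Give each bead the label of the first bead of its step or round. At most $c$ steps and rounds are affected, and each contains at most one bead of any colour. So the labels of each colour now sum to at most $2c+1$ in absolute value.

Let $\tau_u$ be the label of round $u$. Fairness for the first marker gives $|\sum_u\tau_u|\le1$. The sequence $\tau$ has at most $c+1$ constant runs, and a run of $\ell$ rounds contains $\ell\theta_\gamma$ beads of colour $\gamma$, up to an error of 1. Hence the padding contributes at most $c+2$ in absolute value to the sum for $\gamma$, and the walk contributes at most $3c+3$. Subtracting the walk's contributions for $(a,+1)$ and $(a,-1)$ bounds coordinate $a$ in (2) by $6c+6\le12c$. ∎

By averaging over the random string, it is enough to consider a deterministic algorithm, which we now fix. We may assume it always outputs at most $c$ cuts.

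Let $\mathcal G$ be the event that
$$\Bigl\|\sum_{t\in I}\xi_t\Bigr\|_\infty\le 10S\sqrt{|I|}\quad\text{for every interval } I\subseteq[T].$$
Hoeffding's inequality gives $\Pr[\mathcal G^c]\le 2nm^2e^{-50S^2}\le 1/20$.

**Known points.** Consider window $i$. Fix the algorithm's state on entering it, and fix the sum $y$ of its steps. Apply Lemma 3.2 to the uniform distribution on contents of the window with sum $y$. The $X_t$ are the partial sums within the window, $s$ is the state on leaving the window, and $\eta=1/(20r)$.

If the window falls in a cell, its *known points* are the positions in that cell's set $F$, together with the last position of the window. If it falls in the remainder, only the last position is known. This definition has three consequences.

- The known points of window $i$ are determined by windows $1,\dots,i$.
- Each window has at most $c(S+\log(20r))+1\le4S^2$ known points.
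- With probability at least $19/20$, every window falls in a cell.

Dividing $[T]$ after each known point produces intervals that we call *gaps*. A gap is *mixed* if the output pattern takes each sign at least $D$ times on it.

**Lemma 3.5.** *The probability that $\mathcal G$ holds, every window falls in a cell, some gap is mixed, and the output pattern satisfies (2), is at most $1/20$.*

*Proof.* Condition on the sequence of cells. The first $i-1$ cells determine the state on entering window $i$. The conditioning event is therefore the product of the cells, and the windows remain independent.

The cells also determine the window sums, and hence the padding. So they determine the output pattern $\sigma$, as well as the gaps and the sum of the steps in each gap.

Suppose a gap $J$ is mixed. Then $|J|\ge2D\ge400S^2$. If $|\sum_{t\in J}\xi_{t,1}|>|J|/2$, then $\mathcal G$ fails on the whole conditioning event. We may therefore assume that between a quarter and three quarters of the signs $\xi_{t,1}$, $t\in J$, are positive.

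Let $Q$ be the uniform distribution on walks having the given sum in every gap. Under $Q$, the signs $(\xi_{t,1})_{t\in J}$ are in uniformly random order, independently of all other signs. By Lemma 3.3, (2) has $Q$-probability at most $(24c+1)C_0D^{-1/2}$.

The sum $\sum\sigma_t\xi_t$ is determined by the window sums and by the partial sums at the changes of $\sigma$. There are at most $c$ changes in total. Multiplying the inequalities of Lemma 3.2 over the windows, the conditional probability of (2) is at most twice its $Q$-probability. Since $c\le S$, this is at most $1/20$ when $C_1$ is large. ∎

It remains to exclude patterns that change only at known points.

**Lemma 3.6.** *With probability at most $1/20$, the event $\mathcal G$ holds and there is a pattern $\sigma'$ with at most $c$ changes, all at known points, such that $\|\sum_t\sigma'_t\xi_t\|_\infty\le3SD$.*

*Proof.* Describe such a pattern by a *name*, consisting of its first sign and a set of at most $c$ pairs $(i,j)$. The pair $(i,j)$ specifies a change at the $j$th known point of window $i$, and is ignored if there is no such point. There are at most $2(4rS^2+1)^c\le2K^c$ names.

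Fix a name, and let $c_i$ be the number of its pairs with first entry $i$. Let $Z_i$ be the sum of $\sigma'_t\xi_t$ over the first $i$ windows, with $Z_0=0$. Then $Z_i$ is determined by those windows.

Suppose that $\mathcal G$ holds and $\|Z_r\|_\infty\le3SD$. At most $2T_{i+1}$ steps follow window $i$, and $\sigma'$ has at most $c+1$ runs on them. Therefore
$$\|Z_i\|_\infty\le 3SD+10S(c+1)\sqrt{2T_{i+1}}. \tag{3}$$

Divide window $i$ into $K^2$ blocks of length $T_{i+1}$. A *coarse pattern* on this window is obtained from a constant sign by $c_i$ successive flips, each of which reverses all signs from the start of some block onwards. There are at most $2K^{2c_i}$ coarse patterns. Patterns with fewer flips are included, because a flip at the first block only reverses the initial sign.

Move each change of $\sigma'$ inside window $i$ to the nearest block boundary at or before it. This gives a coarse pattern $\pi$, and on $\mathcal G$ it alters each coordinate of the signed sum by at most $20cS\sqrt{T_{i+1}}$. Together with (3), this shows that the following event $H_i$ occurs: some coarse pattern $\pi$ satisfies
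$$\Bigl\|Z_{i-1}+\sum_{t\in\text{window }i}\pi_t\xi_t\Bigr\|_\infty\le4SD\sqrt{T_{i+1}} .$$

The event $H_i$ is determined by the first $i$ windows. Condition on the first $i-1$ windows and fix $\pi$. The $d$ coordinates of $\sum\pi_t\xi_t$ are independent sums of $T_i$ uniform signs. By Lemma 3.3, each lies in the required range with probability at most
$$\frac{8SD\sqrt{T_{i+1}}+1}{\sqrt{T_i}}\le\frac{12SD}{K}=\frac1{2\sqrt K}.$$
The conditional probability of $H_i$ is thus at most $2K^{2c_i}(2\sqrt K)^{-d}\le K^{2c_i-d/2}$. It follows that
$$\Pr[H_1\cap\dots\cap H_r]\le K^{2c-dr/2}.$$
Summing over names, and using $dr\ge8c$, gives at most $2K^{3c-dr/2}\le2K^{-c}\le1/20$. ∎

*Proof of Theorem 3.1.* Suppose the output pattern $\sigma$ satisfies (2) and no gap is mixed. Let $\sigma'$ take a majority sign of $\sigma$ on each gap. These signs form a subsequence of $\sigma$, so $\sigma'$ has at most $c$ changes, all at known points. It differs from $\sigma$ in at most $c$ gaps, and in fewer than $D$ steps of each. Hence
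$$\Bigl\|\sum_t\sigma'_t\xi_t\Bigr\|_\infty\le12c+2cD\le3SD .$$

By Lemma 3.4, the algorithm can therefore succeed only if $\mathcal G$ fails, some window falls in a remainder, or the event of Lemma 3.5 or Lemma 3.6 occurs. The total probability is at most $4/20<1/2$. So $\operatorname{cuts}(n,m,S)>c$.

Combining this with (1),
$$\operatorname{cuts}(n,m,S)\ge\max\{n,\ dr/8\}=\Omega(n(r+1)).$$
Finally, $r+1>\log(m/2)/(2\log K)$ and $\log K=O(\log S)$, which gives the theorem. ∎

*Remark.* The bound also holds if cuts may be written to an output tape during the pass. Keeping $c\le S$ cuts in memory instead increases the memory to $O(S^2)$, which changes $\log S$ by a constant factor.

## 4 Upper Bound

**Theorem 4.1 (Upper Bound).** *For all integers $n,m,K\ge2$, a deterministic one-pass algorithm with $K(n\log m)^{O(1)}$ bits outputs a fair splitting with $O(n^3\lceil\log_K(nm)\rceil)$ cuts.*

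The algorithm decides what to remember using the following procedure, which we call a *filter*.

**Lemma 4.2.** *There is a procedure that receives vectors in $\mathbb Z^n$ of Euclidean norm at most $N$, and accepts or rejects each on arrival, with the following properties.*

1. *It accepts at most $n+n^2\log N$ vectors, and stores no others.*
2. *At the end there is a set of at most $n$ accepted vectors, called the filter's basis, such that every rejected vector is a linear combination of them with coefficients in $[-2n,2n]$.*

*Proof.* Maintain a linearly independent list, initially empty, and treat a new vector $v$ as follows.

- If $v$ is outside the span of the list, accept it and append it.
- If $v$ is in the span and some coefficient exceeds 2 in absolute value, accept $v$ and let it replace the corresponding member of the list.
- Otherwise, reject $v$.

There are at most $n$ steps of the first kind. The parallelepiped spanned by $j$ independent input vectors has $j$-dimensional volume between $1$ and $N^j$, and each replacement more than doubles this volume. So there are at most $n\log N$ replacements for each length of the list.

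As the basis, choose accepted vectors that form a basis of the span of all accepted vectors and have maximum volume. By Cramer's rule, each accepted vector has coefficients in $[-1,1]$ in this basis. Each rejected vector is a combination of at most $n$ accepted vectors with coefficients in $[-2,2]$. The second property follows. ∎

*Proof of Theorem 4.1.* Let $L=\lceil\log_K(nm)\rceil$, and extend the necklace to length $K^L$ with colourless beads. For $0\le k\le L$, divide it into consecutive *intervals of level $k$*, each of length $K^k$. These form a $K$-ary tree whose leaves are the beads. For a set $B$ of beads, let $v(B)\in\mathbb Z^n$ be its vector of colour counts. Put $q=2n^2$.

**The pass.** For each level $k\in\{1,\dots,L-1\}$, run $q(1+nL)$ filters. When an interval $I$ of level $k$ ends, offer $v(I)$ to these filters in turn until one accepts it or all have rejected it.

An interval is *stored* if it is the root, is accepted, or has an accepted descendant. For each stored interval, we keep its position, the vectors of its $K$ children, and the identity of the filter that accepted it, if any. We also keep the children's vectors for the one unfinished interval at each level. This suffices, since we know whether an interval is stored as soon as it ends.

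By Lemma 4.2 there are $(n\log m)^{O(1)}$ stored intervals, which gives the memory bound. The remaining steps use only stored information.

**Reserved intervals.** For $k=1,\dots,L-1$ in this order, choose $q$ filters of level $k$ none of whose accepted intervals contains a previously reserved interval. *Reserve* the intervals in the bases of these filters.

Such a choice is possible. At most $qnL$ intervals have been reserved so far. Each lies in just one interval of level $k$, so it rules out at most one filter.

The reserved intervals are pairwise disjoint. An unstored interval of level $1,\dots,L-1$ contains no reserved interval, and it was rejected by every filter of its level. For an interval $I$, let $I^\circ$ be $I$ with all reserved intervals of lower level removed.

**The invariant.** We construct the splitting from level $L$ downwards, maintaining a fractional labelling $x$ with values in $[-1,1]$. At stage $k$, some intervals of level $k$ are *active*, and the following hold.

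1. $\sum_b x(b)\,v(\{b\})=0$, where the sum is over all beads.
2. If $k\ge1$, every active interval is stored.
3. The labelling is constant on $I^\circ$ for each active $I$. It is zero on reserved intervals of level below $k$, and is $\pm1$ everywhere else.

At stage $L$, the root is active and $x=0$.

To count cuts, we keep a set of *marked* boundaries between beads. It contains the endpoints of all active and reserved intervals, and every boundary across which $x$ changes. Initially it has $O(qnL)$ elements.

**From stage $k$ to stage $k-1$.** We take four steps.

*Step 1.* Apply Lemma 2.4 to the vectors $v(I^\circ)$ of the active intervals and to their labels. At most $n$ of these labels remain fractional. No new marks are needed.

*Step 2.* Let $I$ be an active interval with fractional label $x_I$. Represent its children by consecutive unit segments of $[0,K]$. For each colour, define a measure whose density on the segment of child $J$ is that colour's count in $J\cap I^\circ$. These counts can be computed from the stored vectors.

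Theorem 2.3 gives a set $A$, bounded by at most $2n$ cuts, that carries the fraction $(1+x_I)/2$ of each measure. If $A$ covers length $a_J$ of the segment of $J$, give the beads of $J\cap I^\circ$ the label $2a_J-1$. This preserves property 1, since
$$\sum_J(2a_J-1)\,v(J\cap I^\circ)=x_I\,v(I^\circ).$$
Mark the endpoints of each child whose closed segment contains a cut. Doing this for every such $I$ adds $O(n^2)$ marks. Every child with a fractional label now has marked endpoints.

*Step 3.* For a child $J$ of an active interval $I$, the set $J\cap I^\circ$ is empty if $J$ is reserved, and equals $J^\circ$ otherwise. Apply Lemma 2.4 to the vectors $v(J^\circ)$ of the unreserved children with fractional labels. At most $n$ of these labels remain fractional, and their vectors are linearly independent. If $k=1$, stop here.

*Step 4.* For each remaining fractional child $J$ that is not stored, we have $J^\circ=J$. Round its label to the nearest sign. This changes the sum in property 1 by a vector $e$, which is a combination of at most $n$ rejected vectors with coefficients in $[-1,1]$.

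By Lemma 4.2, $e$ can be written in each of the $q$ reserved bases of level $k-1$, with coefficients of absolute value at most $2n^2=q$. All intervals in these bases currently have label zero. Give each of them its coefficient multiplied by $-1/q$. These labels lie in $[-1,1]$, and their total contribution is $-e$.

The new active intervals are the reserved intervals of level $k-1$ and the stored children that are still fractional. The invariant holds at stage $k-1$.

**The output.** After Step 3 with $k=1$, the beads with fractional labels have linearly independent vectors, so they have distinct colours. Round each to the nearest sign. The sum for each colour changes from zero by at most 1, so the splitting is fair. Every cut is at a marked boundary, and there are $O(qnL+n^2L)=O(n^3L)$ of these. ∎

*Remark.* When $K=2$, Step 2 can simply pass the label $x_I$ to both children. Theorem 2.3 is then unnecessary.

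**Corollary 4.3.** *There is an absolute constant $C$ such that, for every fixed $n\ge3$ and $(n\log m)^C\le S\le m$,*
$$\operatorname{cuts}(n,m,S)=\Theta_n\Bigl(\frac{\log m}{\log S}\Bigr).$$
*The same holds for deterministic algorithms.*

*Proof.* The lower bound is Theorem 3.1. For the upper bound, apply Theorem 4.1 with $K=\lfloor\sqrt S\rfloor$. For large enough $C$, the memory used is at most $S$, and $\lceil\log_K(nm)\rceil=O(\log m/\log S)$. ∎

## 5 Future Work

**The dependence on the number of colours.** Our bounds are $\Omega(n)$ and $O(n^3)$ cuts per scale. The extra factor comes from the reserved intervals, since Steps 1–3 need only $O(n^2)$ cuts per scale, and only $O(n)$ when $K=2$. The case of two colours with known counts is also open, because our hard necklace needs a marker colour.

**Several passes.** The proof of Lemma 3.6 uses the fact that known points are chosen before the later windows are read. This fails with a second pass, and we do not know the trade-off in that setting.

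## References

[AADS25] R. Advani, A. Asudeh, M. Dehghankar and S. Sintos. Dynamic necklace splitting. Preprint, 2025.

[AEPT21] N. Alon, D. Elboim, J. Pach and G. Tardos. Random necklaces require fewer cuts. Preprint, 2021.

[AG21] N. Alon and A. Graur. Efficient splitting of necklaces. *ICALP*, 2021. See also arXiv:2006.16613.

[AK08] B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. *J. Comput. System Sci.* 74, 2008.

[Alo87] N. Alon. Splitting necklaces. *Adv. Math.* 63, 1987.

[AW86] N. Alon and D. B. West. The Borsuk–Ulam theorem and bisection of necklaces. *Proc. Amer. Math. Soc.* 98, 1986.

[BN19] S. Brânzei and N. Nisan. Communication complexity of cake cutting. *EC*, 2019.

[CDGS18] S. Coretti, Y. Dodis, S. Guo and J. Steinberger. Random oracles and non-uniformity. *EUROCRYPT*, 2018.

[FG19] A. Filos-Ratsikas and P. W. Goldberg. The complexity of splitting necklaces and bisecting ham sandwiches. *STOC*, 2019.

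[GLMWZ16] M. Göös, S. Lovett, R. Meka, T. Watson and D. Zuckerman. Rectangles are nonnegative juntas. *SIAM J. Comput.* 45, 2016.

[GW85] C. H. Goldberg and D. B. West. Bisection of circle colorings. *SIAM J. Algebraic Discrete Methods* 6, 1985.

[SW85] W. Stromquist and D. R. Woodall. Sets on which several measures agree. *J. Math. Anal. Appl.* 108, 1985.

[Unr07] D. Unruh. Random oracles and auxiliary input. *CRYPTO*, 2007.

## A Proofs of Lemmas 3.2 and 3.3

*Proof of Lemma 3.2.* Treat each level set of $s$ separately, and let $R$ be the part of it not yet assigned to a cell. While $\Pr[R]>\eta2^{-S}$, choose a largest set $F$ for which some value $z$ satisfies
$$\Pr[X_F=z\mid R]\ \ge\ 2^{|F|/c}\Pr[X_F=z]\ >\ 0. \tag{4}$$
The empty set qualifies, so such an $F$ exists. The left side is at most $\Pr[X_F=z]/\Pr[R]$, and hence $|F|\le c(S+\log(1/\eta))$.

Make $C=R\cap\{X_F=z\}$ a cell and remove it from $R$. For a nonempty set $G$ disjoint from $F$, maximality gives
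$$\Pr[X_F=z,\ X_G=z'\mid R]\le2^{(|F|+|G|)/c}\Pr[X_F=z,\ X_G=z'].$$
Dividing by (4) proves property 2.

Every cell has positive probability, so the process terminates. At most $\eta2^{-S}$ of the probability is left in each level set, so the remainder has probability at most $\eta$. ∎

*Proof of Lemma 3.3.* The first part is the standard bound $\binom N{\lfloor N/2\rfloor}2^{-N}\le N^{-1/2}$.

For the second part, choose $h=\lfloor D/8\rfloor$ disjoint pairs of positions, with $\sigma$ taking opposite signs on the two positions of each pair. Let $M$ be the number of pairs on which $\xi$ also takes opposite signs.

Reveal the pairs one at a time. Since $N\ge2D$, at most $N/8$ positions are revealed in total, so at least $N/8$ signs of each kind always remain. Each pair therefore receives opposite signs with conditional probability at least $1/32$. Thus $M$ stochastically dominates a binomial variable with parameters $h$ and $1/32$.

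Now condition on the unordered contents of each pair, and on all signs outside the pairs. The sum $\sum\sigma_t\xi_t$ is then a constant plus twice a sum of $M$ independent uniform signs. By the first part and a Chernoff bound, it takes any given value with probability at most
$$\mathbb E\min\{1,M^{-1/2}\}=O(D^{-1/2}).\qquad∎$$
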